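\documentclass[twocolumn,amsmath,amssymb,a4paper,10pt]{revtex4}
\usepackage{bm}

\begin{document}

\title{Optimal broadband single-atom polarizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One atom in a waveguide can sort photons by polarization, but it does so well only near resonance, and a real photon has a finite bandwidth. Here we find the best performance of such a polarizer over a whole band of half-width $W$, and show how to reach it. The photon scatters once from an atom with half-linewidth $\Gamma'$ and guided fraction $\beta$, dressed by any number of lasers and auxiliary levels, inside a balanced interferometer that is blind to polarization. In a bare waveguide the sorting error cannot fall faster than $(W/\Gamma')^2$. With a matched reference arm, one polarization is extinguished exactly at every frequency, even with dissipation, and Malus's law holds with an efficiency $\eta$. For explicit ladders of stable levels, the worst-case $\eta$ approaches $\beta^2\tanh^2(\pi\Gamma'/W)$. We prove that no stable levels can do better, even under time-dependent driving. If the auxiliary levels may decay, the exact limit for static driving is $\beta^2\cos^2\theta_*$, where $\pi\sin\theta_*/[2(\pi-\theta_*)]=e^{-\pi\Gamma'/W}$. Both limits are stricter than the Bode--Fano bound. The smallest ladder is a four-level atom with one laser.
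\end{abstract}

\maketitle

%\emph{Introduction.--}
A polarizer passes one polarization and rejects the other, so that the transmitted intensity follows Malus's law, $I=I_0\cos^2\alpha$. For photonic qubits the same law should hold photon by photon, and the rejected photon should preferably leave through a second port. A photon, however, is a wave packet. If the polarizer is a single atom, whose response changes completely within one linewidth, the quantity that matters is its performance over the entire spectrum of the packet.

The scattering of guided photons by one emitter is well understood. A two-level atom reflects a resonant photon~\cite{shen}, a driven three-level atom can be made transparent~\cite{witthaut}, and $\Lambda$-type atoms can change the polarization~\cite{tsoi}. Li and Wei~\cite{li} combined reflection and transparency in a four-level ``single-atom polarizer'' and obtained a fidelity above $99.7\%$ on resonance. More recently, Lu {\it et al.}~\cite{lu} proposed arbitrary polarization conversion by one emitter at a tunable frequency. In both schemes the error grows quadratically with the detuning. General limits have also been studied. For example, Nadarloo and Gholami Ahangaran~\cite{budget} found the sharp loss limits of one-emitter routers and gates, frequency by frequency. Over a band, the standard tool is the Bode--Fano bound~\cite{fano}. Churilov~\cite{churilov} showed that it is the exact limit for loading a multiresonator memory, and related sum rules are known for time-varying loads~\cite{ltv}. These results constrain one reflection coefficient. A polarizer needs {\it two} responses to stay opposite across a band, and to our knowledge the exact limit for this task has not been determined.

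In this paper we determine that limit for a photon that meets the atom once. We first show that no dressing removes the quadratic error in a bare waveguide. We then add a polarization-blind reference arm, which gives exact extinction and an exponentially small bandwidth error. Finally, we prove the two optimality statements of the abstract.

%\emph{Model.--}
The atom has a ground state $|1\rangle$ and two excited states $|e_L\rangle=|2\rangle$ and $|e_R\rangle=|3\rangle$, which couple to the circular polarizations $\sigma=L,R$. A point-like atom interacts only with the even combination of the two propagation directions. For this mode the Hamiltonian is $H=H_p+H_a+H_i$, with
\begin{align}
H_p&=-iv_g\sum_\sigma\int dx\,C_\sigma^\dag(x)\partial_xC_\sigma(x),\\
H_a&=\sum_\sigma\Big(h_\sigma-iK_\sigma-\frac{i\gamma}{2}|e_\sigma\rangle\langle e_\sigma|\Big),\\
H_i&=\sqrt{2\Gamma v_g}\sum_\sigma\big[C_\sigma^\dag(0)|1\rangle\langle e_\sigma|+\mathrm{h.c.}\big].
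\end{align}
Here $v_g$ is the group velocity, $\Gamma$ is the guided coupling rate in the convention of Ref.~\cite{li}, and $\gamma$ is the rate of emission out of the waveguide. Both rates are equal for the two transitions. The Hermitian matrix $h_\sigma$ contains all detunings and laser couplings among $|e_\sigma\rangle$ and an arbitrary finite set of auxiliary levels. The matrix $K_\sigma\ge0$ describes the decay of the auxiliary levels, which we call {\it stable} if $K_\sigma=0$. The lasers do not act on $|1\rangle$, and every decay out of the waveguide counts as a lost photon. The detuning $\delta$ is measured from the center of the band $|\delta|\le W$, and we write
\begin{equation}
\Gamma'=\Gamma+\frac{\gamma}{2},\qquad \beta=\frac{\Gamma}{\Gamma'},\qquad a=\frac{\pi\Gamma'}{W}.
\end{equation}

Let the photon amplitude be $e^{i\delta x/v_g}$ for $x<0$ and $s_\sigma e^{i\delta x/v_g}$ for $x>0$, and let $\chi_\sigma$ be the vector of excited-state amplitudes. The eigenvalue equation gives
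\begin{gather*}
iv_g(s_\sigma-1)=\sqrt{2\Gamma v_g}\,\langle e_\sigma|\chi_\sigma\rangle,\\
(\delta-H_a)|\chi_\sigma\rangle=\sqrt{2\Gamma v_g}\,\frac{1+s_\sigma}{2}\,|e_\sigma\rangle .
\end{gather*}
Eliminating $\chi_\sigma$, we obtain
\begin{equation}\label{s}
s_\sigma=1-\beta+\beta p_\sigma,\qquad p_\sigma=\frac{Z_\sigma-i\Gamma'}{Z_\sigma+i\Gamma'},
\end{equation}
where $Z_\sigma^{-1}=\langle e_\sigma|(\delta-h_\sigma+iK_\sigma)^{-1}|e_\sigma\rangle$. The function $Z_\sigma$ is rational, maps the upper half plane into itself, and equals $\delta+O(1)$ at infinity. Hence $|p_\sigma|\le1$ for $\mathrm{Im}\,\delta\ge0$, and
\begin{equation}\label{asym}
p_\sigma=1-2i\Gamma'/\delta+O(\delta^{-2})
\end{equation}
whatever the dressing. For stable levels, $|p_\sigma|=1$ on the real axis. If lasers link the $L$ and $R$ manifolds, Eq.~(\ref{s}) still gives the amplitude for scattering without a change of polarization, with the decay of the other excited state included in $K_\sigma$. Our bounds for $K_\sigma\neq0$ therefore cover that case too.

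The even and odd modes are the two arms of a balanced interferometer, and a beam splitter separates them physically~\cite{sorter}. We allow a passive element in the odd (reference) arm, with the same amplitude $s_0(\delta)$ for both polarizations. The transmission and reflection amplitudes are
\begin{equation}\label{tr}
t_\sigma=\frac{s_\sigma+s_0}{2},\qquad r_\sigma=\frac{s_\sigma-s_0}{2}.
\end{equation}
The bare waveguide has $s_0=1$. With $T=(p_L+p_R)/2$ and $D=(p_L-p_R)/2$, we have $t_L-t_R=\beta D$ for every $s_0$. All polarization selectivity thus comes from the atom, and we measure it by the worst-case contrast
\begin{equation}
\mathcal C=\min_{|\delta|\le W}|t_L-t_R|=\beta\min_{|\delta|\le W}|D|.
\end{equation}

%\emph{Spectra in the bare waveguide and with a ladder of levels.--}
We will use the following standard fact. Let $\Phi\le0$ be subharmonic in the upper half plane, with boundary values at most $-B$ on the band, apart from finitely many points. Comparison with the harmonic measure of the band gives $\Phi(iy)\le-(2B/\pi)\arctan(W/y)$. Therefore, if $\Phi(iy)=-A/y+o(1/y)$ as $y\to\infty$, then
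\begin{equation}\label{sum}
2WB\le\pi A .
\end{equation}
Taking $\Phi=\ln|T|$ and using $|T|^2+|D|^2\le1$ gives the Bode--Fano bound for the polarizer,
\begin{equation}\label{BF}
1-\mathcal C^2/\beta^2\ge e^{-2a}.
\end{equation}

Consider first the bare waveguide, where $r_\sigma=-i\beta\Gamma'/(Z_\sigma+i\Gamma')$. We use the sum-rule argument of Ref.~\cite{gust}. Suppose that $|r_\sigma|^2\ge\beta^2\Gamma'^2/(\Gamma'^2+z_0^2)$ on the band, with $z_0>0$. Since $\mathrm{Im}\,Z_\sigma\ge0$, this requires $|Z_\sigma|\le z_0$ there. The function $\Phi=-\arg[(Z_\sigma-z_0)/(Z_\sigma+z_0)]$ then has $B=\pi/2$ and $A=2z_0$, so Eq.~(\ref{sum}) gives $z_0\ge W/2$. Thus, {\it for every static dressing in a bare waveguide},
\begin{equation}\label{bare}
\max_{|\delta|\le W}\Big(1-\frac{|r_\sigma|^2}{\beta^2}\Big)\ge\frac{W^2}{W^2+4\Gamma'^2}.
\end{equation}

The obstacle is that the phase of the rejected polarization is required to stand still. In fact only the {\it relative} phase of $p_L$ and $p_R$ needs to be constant, because the reference arm can follow their common motion. To keep the relative phase near $\pi$ we borrow the Chebyshev filter of network theory~\cite{weinberg,matthaei}. Take a chain of $n$ resonant modes whose two ends leak into two ports with amplitude decay rate $\Gamma'$. Let the nearest-neighbor couplings, for $j=1,\dots,n-1$, be
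\begin{equation}\label{J}
J_j^2=\frac{W^2\,[\xi^2+\sin^2(j\pi/n)]}{4\sin\frac{(2j-1)\pi}{2n}\,\sin\frac{(2j+1)\pi}{2n}},
\end{equation}
where $\xi=(2\Gamma'/W)\sin(\pi/2n)$. The classical result is that the end-to-end transmittance equals $[1+\mathsf T_n^2(\delta/W)/\sinh^2a_n]^{-1}$, where $\mathsf T_n$ is the Chebyshev polynomial and
\begin{equation}
a_n=n\,\mathrm{arsinh}\,\xi .
\end{equation}

Since $J_j=J_{n-j}$, the chain splits into a symmetric and an antisymmetric sector. Its transmission amplitude is half the difference of their reflection amplitudes, as in the bisection of a symmetric network~\cite{matthaei}. We assign one sector to each polarization. For $n=2m+1\ge3$, the state $|e_L\rangle$ starts a ladder of $m$ stable auxiliary levels with resonant laser couplings $J_1,\dots,J_{m-1},\sqrt2J_m$. The state $|e_R\rangle$ starts a ladder of $m-1$ such levels with couplings $J_1,\dots,J_{m-1}$. The two reflection amplitudes are then $p_L$ and $p_R$, so
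\begin{equation}\label{cheb}
|D|^{-2}=1+\frac{\mathsf T_n^2(\delta/W)}{\sinh^2a_n},\qquad \mathcal C=\beta\tanh a_n .
\end{equation}
As $n\to\infty$ we have $a_n\to a$. The bandwidth error $1-\mathcal C^2/\beta^2$ therefore tends to $\mathrm{sech}^2(\pi\Gamma'/W)$, which is exponentially small in $\Gamma'/W$.

The case $n=3$ is precisely the four-level atom of Ref.~\cite{li}, with one laser of coupling $\Omega$ on $|2\rangle\leftrightarrow|4\rangle$. If $|4\rangle$ decays at a rate $\gamma_4$, then $Z_R=\delta$ and $Z_L=\delta-\Omega^2/(\delta+i\gamma_4/2)$, so that
\begin{equation}\label{four}
D=\frac{-i\Gamma'\Omega^2}{(\delta+i\Gamma')[(\delta+i\Gamma')(\delta+i\gamma_4/2)-\Omega^2]}.
\end{equation}
For $\gamma_4=0$ this gives
\[
|D|^{-2}=1+\frac{\delta^2(\delta^2-\Omega^2+\Gamma'^2)^2}{\Gamma'^2\Omega^4},
\]
which is Eq.~(\ref{cheb}) when $\Omega^2=\Gamma'^2+3W^2/4$. The laser should thus be matched to the linewidth, in contrast to the strong driving used in Ref.~\cite{li}.

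%\emph{Malus's law for a wave packet.--}
We now turn the contrast into a polarizer. Polarization-degenerate resonators with the same parameters as the $R$ manifold obey the same single-photon equations, and have the amplitude $s_R$ for both polarizations. For the four-level atom, one resonator suffices. Placing them in the reference arm together with a $\pi$ phase shift gives $s_0=-s_R$, and Eq.~(\ref{tr}) becomes
\begin{equation}
t_R=0,\qquad t_L=\beta D
\end{equation}
at every frequency. The fidelity of Ref.~\cite{li}, $F=|t_L|^2/(|t_L|^2+|t_R|^2)$, is then exactly $1$ for any dissipation. A photon with polarization $\cos\alpha|L\rangle+\sin\alpha|R\rangle$ and any normalized spectrum $\phi$ in the band is transmitted with pure $L$ polarization and with probability
\begin{equation}
P=\eta\cos^2\alpha,\qquad \eta=\beta^2\!\int\! d\delta\,|D\phi|^2\ge\mathcal C^2 .
\end{equation}
For $\gamma=0$ and stable levels, every photon that is not transmitted is reflected.

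As an example, take $\Gamma=10\gamma$ as in Ref.~\cite{li}, so that $\beta=20/21$, and let $W=\Gamma'/2=5.25\gamma$. In the bare waveguide the four-level atom has $|t_R|^2=(\delta^2+\gamma^2/4)/(\delta^2+\Gamma'^2)$. Its fidelity exceeds $99.7\%$ only for $|\delta|<0.29\gamma$ and is below $84\%$ at the band edge. With the reference resonator, $F=1$ throughout. Since $\sinh a_3=38$, the bandwidth error is $1/1445$, whereas Eq.~(\ref{bare}) allows no less than $1/17$. The efficiency is $\eta>0.906$ for $\gamma_4=0$, and Eq.~(\ref{four}) gives $\eta>0.82$ for $\gamma_4=\gamma$. Longer ladders reduce the bandwidth error to $1.2\times10^{-4}$ for $n=5$ and to $1.4\times10^{-5}$ as $n\to\infty$.

Exact extinction has a price: $\eta\le\beta^2$, and the reference arm absorbs part of the light. With stable levels one may instead use lossless resonators, $s_0=-p_R$. Equations~(\ref{s}) and (\ref{tr}) then give $|t_R|\le1-\beta$ and $|r_R|\ge\beta$ at all frequencies. The bare four-level atom reaches these values only at $\delta=0$. Also, $|\beta p_L-p_R|^2=(1-\beta)^2+4\beta|D|^2$, and the triangle inequality yields $|t_L|\ge\beta|D|^2$. In our example with $\gamma_4=0$, this keeps $F>99.7\%$ over the full band, which is $18$ times wider than before.

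%\emph{Exact limit for static driving.--}
Can another level scheme do better? Let $\theta_*$ be the unique solution in $(0,\pi/2)$ of
\begin{equation}\label{theta}
c(\theta_*)=e^{-a},\qquad c(\theta)=\frac{\pi\sin\theta}{2(\pi-\theta)}.
\end{equation}
Note that $c(\theta)$ increases from $0$ to $1$ on this interval. We show that, {\it over all finite level schemes, all static drives and all auxiliary decay rates},
\begin{equation}\label{lens}
\sup\mathcal C=\beta\cos\theta_* .
\end{equation}
The idea is to replace $\ln|T|$ in the Bode--Fano argument by a function of both responses, built from an extremal function of weighted potential theory~\cite{saff}.

Fix $\theta\in(0,\pi/2)$ and put $d=\cos\theta$, $b=\tan\theta$, $\mu=2(\pi-\theta)/\pi$, and $c=c(\theta)=db/\mu$. Wherever $|D|\ge d$, passivity confines the ratio $\rho=T/D$ to the lens
\[
\mathcal L=\{\rho:\ |\rho+1|\le1/d,\ |\rho-1|\le1/d\}.
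\]
Its corners lie at $\pm ib$ and have interior angle $2\theta$. The function
\begin{equation}\label{map}
\rho(\zeta)=b\cot(\mu\arctan\zeta)
\end{equation}
maps the unit disk conformally onto the exterior of $\mathcal L$, with $\rho(0)=\infty$. This follows from the identity $(\rho-ib)/(\rho+ib)=[(1-i\zeta)/(1+i\zeta)]^\mu$, whose right side fills a sector of opening $2\pi-2\theta$. Define $Q(\rho)=\ln\max|\rho\pm1|$ and
\begin{equation}
V(\rho)=\begin{cases}Q(\rho),&\rho\in\mathcal L,\\ -\ln\big(d\,|\zeta(\rho)|\big),&\rho\notin\mathcal L.\end{cases}
\end{equation}
This function is continuous, and $V=\ln(|\rho|/c)+O(|\rho|^{-2})$ at infinity. We claim that
\begin{equation}\label{QV}
Q\le V<Q-\ln c .
\end{equation}

On $\mathcal L$ the claim is clear. Outside $\mathcal L$, the difference $V-Q$ is superharmonic, vanishes on the boundary, and tends to $-\ln c>0$ at infinity. This proves the first inequality. Moreover, $V-Q$ is harmonic off the imaginary axis. At $\rho=\pm iy$ with $y>b$, Eq.~(\ref{map}) and the concavity of $\tanh$ give
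\[
b/y=\tanh(\mu\,\mathrm{artanh}|\zeta|)\le\mu|\zeta| .
\]
Hence $V\le\ln(y/c)<Q-\ln c$ there, and the maximum principle proves the second inequality. Finally, $V$ is subharmonic in the whole plane. Indeed, it is harmonic outside $\mathcal L$, and at each point of $\mathcal L$ it inherits the sub-mean-value property from $Q$, because $V\ge Q$ with equality at that point.

Now let an atom have $|D|\ge d$ on the band, and set
\begin{equation}
\Phi(\delta)=\ln c+\ln|D|+V(T/D).
\end{equation}
Since $|D|e^{Q(T/D)}=\max_\sigma|p_\sigma|\le1$, Eq.~(\ref{QV}) gives $\Phi\le0$. The function $\Phi$ is subharmonic away from the zeros of $D$, and it extends across them because it is bounded above. On the band $T/D\in\mathcal L$, so $V=Q$ and $\Phi\le\ln c$. By Eq.~(\ref{asym}), $D=O(\delta^{-2})$ and $\Phi(iy)=-2\Gamma'/y+O(y^{-2})$. Equation~(\ref{sum}) now gives $\ln(1/c)\le a$, that is, $\theta\ge\theta_*$. This is the upper bound in Eq.~(\ref{lens}).

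To approach the bound, take any $\theta>\theta_*$ and choose $W_1>W$ with $W_1\ln(1/c)<\pi\Gamma'$. The functions
\[
g_\pm(\zeta)=d\,\zeta\,[\rho(\zeta)\pm1]
\]
are analytic in the disk, with $g_\pm(0)=c$. By Eq.~(\ref{QV}), $\max|g_\pm|=e^{Q-V}$ lies in $(c,1]$ for $\zeta\ne0$. Fix $0<\lambda<1$ and an integer $q\ge2$. Let $\zeta_q(\delta)$ be the Butterworth function of degree $q$, which has no poles in the closed upper half plane and satisfies $|\zeta_q|^2=\lambda^2/[1+(\delta/W_1)^{2q}]$ for real $\delta$. Define
\begin{gather}
\ell(\omega)=\ln\big[\max|g_\pm(\zeta_q(\omega))|/c\big],\nonumber\\
E(\delta)=\exp\Big[\frac{i}{\pi}\int\frac{\ell(\omega)\,d\omega}{\omega-\delta}\Big],\nonumber\\
p_\pm(\delta)=E(\delta)\,g_\pm(\zeta_q(\delta))/c .
\end{gather}
We have $0<\ell\le\ln(1/c)$, and also $\ell\le\mathrm{const}\cdot|\zeta_q|$ with a constant independent of $q$. For large $q$, therefore, $\Gamma''\equiv\int\ell\,d\omega/2\pi<\Gamma'$. The function $-\ln|E|$ is the Poisson integral of $\ell$. Hence $c\le|E|\le1$, and the bounded analytic functions $p_\pm$ have boundary modulus at most $1$. It follows that in the upper half plane
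\begin{equation}\label{pm}
|p_\pm|\le1,\qquad |p_+-p_-|/2\ge d\,|\zeta_q|,
\end{equation}
and $p_\pm(iy)=1-2\Gamma''/y+o(1/y)$.

It remains to realize $p_\pm$ approximately with atomic levels. This step is the usual discretization of a Herglotz function, used for memories in Ref.~\cite{churilov}. The functions $Z_\pm=i\Gamma'(1+p_\pm)/(1-p_\pm)$ map the upper half plane into itself, and $Z_\pm(iy)/iy\to\Gamma'/\Gamma''>1$. By the Herglotz representation, $Z_\pm-\delta$ also maps the upper half plane into itself. It is therefore a locally uniform limit of finite sums $\sum_j\Omega_j^2/(\delta_j-\delta)$ with real $\delta_j$ and $\Omega_j$; its constant and linear terms are produced by distant poles. Couple $|e_L\rangle$ or $|e_R\rangle$, with strengths $\Omega_j$, to auxiliary levels of detunings $\delta_j$ and a common amplitude decay rate $\epsilon$. Then
\[
Z_\sigma(\delta)=\delta+\sum_j\frac{\Omega_j^2}{\delta_j-\delta-i\epsilon}
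\]
approximates $Z_\pm(\delta+i\epsilon)-i\epsilon$ on the band to any accuracy. Since $|dp/dZ|\le2/\Gamma'$ for $\mathrm{Im}\,Z\ge0$, Eq.~(\ref{pm}) gives an atom with
\[
\mathcal C/\beta\ge d\min_{|\delta|\le W}|\zeta_q(\delta+i\epsilon)|-O(\epsilon).
\]
Letting $\epsilon\to0$, $q\to\infty$, $\lambda\to1$ and $\theta\to\theta_*$, in this order, completes the proof of Eq.~(\ref{lens}).

For a narrow band, $a\gg1$, Eq.~(\ref{theta}) gives $\sin^2\theta_*\simeq4e^{-2a}$. The least possible bandwidth error is thus four times the Bode--Fano value~(\ref{BF}), and the ladders already reach it to leading order. For a wide band, $a\ll1$, the best contrast is $\mathcal C\simeq\beta\pi a/2$. Here Eq.~(\ref{BF}) would allow $\beta\sqrt{2a}$, which is not even the correct scaling. In this regime decaying levels outperform the stable ladders by a factor $\pi/2$, a constant that also appears in Tomaszewski's weak-type inequality for analytic functions~\cite{tom}.

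%\emph{Time-dependent driving.--}
One may hope to do better by modulating the lasers. Let $h_\sigma(t)$ be any bounded, piecewise continuous function of time. The relation $t_L-t_R=\beta D$ still holds, but $D$ is now an operator on wave packets $u(t)$, with $\|D\|\le1$ by passivity. Accordingly, $\mathcal C$ is the infimum of $\beta\|Du\|/\|u\|$ over packets with spectrum in the band. Collect the amplitudes of all $N$ excited and auxiliary levels in one vector $\chi$, rescaled by a constant. Put $e_\pm=(e_L\pm e_R)/\sqrt2$, $\Pi_\pm=e_\pm e_\pm^\dag$, $h=h_L\oplus h_R$ and $K=K_L\oplus K_R$. The time-domain form of Eq.~(\ref{s}) is
\begin{equation}\label{time}
\begin{gathered}
\dot\chi=-(ih+G)\chi+2\sqrt{\Gamma'}\,e_+u,\\
Du=-\sqrt{\Gamma'}\,e_-^\dag\chi,\qquad G=\Gamma'(\Pi_++\Pi_-)+K .
\end{gathered}
\end{equation}
Let $0<d<1$, and suppose that $\|Du\|>d\|u\|$ for every nonzero $u$ in an $M$-dimensional space of packets supported in $[0,\tau]$. We show that, {\it for every drive},
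\begin{equation}\label{modes}
M\le N+\begin{cases}\Gamma'\tau/\mathrm{artanh}\,d,&K=0,\\ 2\Gamma'\tau/\ln[1/(1-d)],&K\ge0.\end{cases}
\end{equation}

We use the Riccati equation of dissipative systems theory~\cite{willems} and, in the manner of Sturm's oscillation theory, count how often it must be restarted. Let the Hermitian matrix $Y(t)$ obey
\begin{equation}\label{ric}
\dot Y=-i[h,Y]+\{G,Y\}-\frac{2\Gamma'}{d}\,(Y\Pi_+Y+\Pi_-).
\end{equation}
Equations~(\ref{time}) and (\ref{ric}), together with
\[
4\sqrt{\Gamma'}\,|u|\,|e_+^\dag Y\chi|\le2d|u|^2+(2\Gamma'/d)|e_+^\dag Y\chi|^2,
\]
imply
\begin{equation}\label{store}
\partial_t(\chi^\dag Y\chi)\le2d\,|u|^2-\frac2d\,|Du|^2 .
\end{equation}

Choose a large $z_1>0$. Put $z_0=-z_1$ for the first line of Eq.~(\ref{modes}) and $z_0=0$ for the second, and start from $Y(0)=z_1\openone$. Whenever the lowest eigenvalue of $Y$ reaches $z_0$, with unit eigenvector $v$, we reset $Y\to Y+(z_1-z_0)vv^\dag$ and impose the condition $v^\dag\chi=0$ at that instant. A degenerate eigenvalue is treated by repeated resets. Between resets $Y$ cannot diverge, since it is bounded below by $z_0$ and the nonlinear term in Eq.~(\ref{ric}) is nonpositive. The times and vectors of the resets do not depend on $u$. Each reset therefore puts one linear condition on $u$, under which $\chi^\dag Y\chi$ is unchanged by the reset.

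We also impose the $N$ conditions $\chi(\tau)=0$, so that $Du$ vanishes after $\tau$. Since $\chi(0)=0$, integrating Eq.~(\ref{store}) gives $\|Du\|\le d\|u\|$ for every $u$ that meets all the conditions. If there are $\nu$ resets, this forces $M\le N+\nu$.

To bound $\nu$, introduce
\begin{equation}
w(z)=\frac{d}{\max(1,z^2)-dz},\quad f(z)=\int_z^\infty\! w(z')\,dz' .
\end{equation}
Both are positive, and direct integration gives $f(0)=2\ln[1/(1-d)]$ and $f(-\infty)=4\,\mathrm{artanh}\,d$. The lasers drop out of the evolution of $\mathrm{tr}f(Y)$, because they enter Eq.~(\ref{ric}) through a commutator. Between resets,
\begin{align}
\partial_t\,\mathrm{tr}f(Y)={}&2\Gamma'\,e_+^\dag\,(Y^2/d-Y)\,w(Y)\,e_+\nonumber\\
&+2\Gamma'\,e_-^\dag\,(1/d-Y)\,w(Y)\,e_-\nonumber\\
&-2\,\mathrm{tr}[KYw(Y)] .
\end{align}
By the choice of $w$, both $(z^2/d-z)w(z)$ and $(1/d-z)w(z)$ are at most $1$. The last term vanishes if $K=0$, and it is nonpositive if $z_0=0$, since then $Y\ge0$. Thus $\mathrm{tr}f(Y)$ starts at $Nf(z_1)$ and grows at a rate of at most $4\Gamma'$. It stays positive, and each reset lowers it by $f(z_0)-f(z_1)$. The number of resets is therefore finite, with
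\[
\nu\,[f(z_0)-f(z_1)]\le4\Gamma'\tau+Nf(z_1).
\]
Letting $z_1\to\infty$ proves Eq.~(\ref{modes}).

Finally, for every $\epsilon>0$ there is a space of band-limited packets, of dimension $W\tau/\pi-o(\tau)$, in which the norm outside $[0,\tau]$ is at most $\epsilon\|u\|$~\cite{landau}. Truncating these packets to $[0,\tau]$ preserves the dimension, and the truncated packets satisfy $\|Du\|\ge(\mathcal C/\beta-\epsilon)\|u\|$. We apply Eq.~(\ref{modes}) with any $d<\mathcal C/\beta-\epsilon$, and let $\tau\to\infty$ and then $\epsilon\to0$. {\it For arbitrary time-dependent driving}, this gives
\begin{equation}\label{td}
\mathcal C\le\begin{cases}\beta\tanh a,&\text{stable levels},\\ \beta\,(1-e^{-2a}),&\text{any levels}.\end{cases}
\end{equation}
By Eq.~(\ref{cheb}) the first bound is sharp. The static ladders are thus asymptotically optimal among all schemes with stable levels, modulated or not. The second bound shows that modulation and decay together can lower the narrow-band error $4e^{-2a}$ by at most a factor of two. We have not determined whether that combination can actually exceed Eq.~(\ref{lens}).

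%\emph{Conclusions.--}
In summary, we have found the exact bandwidth limit of a single-atom polarizer in which the photon passes the atom once inside a balanced interferometer. A polarization-blind reference arm raises the fidelity to unity at all frequencies, and ladders of dressed levels replace the quadratic bandwidth error by an exponentially small one. The best worst-case efficiency in Malus's law is $\beta^2\tanh^2(\pi\Gamma'/W)$ for stable auxiliary levels under any driving, and $\beta^2\cos^2\theta_*$ for arbitrary levels under static driving. Without the reference arm, and with separate $L$ and $R$ manifolds, $\beta D$ is the amplitude for turning one linear polarization into the other. The same designs and limits therefore apply to a single-atom half-wave plate. To go beyond them one must change the resources, for example by returning the photon to the atom with a cavity.

\end{document}
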